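\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the Erd\H os--Ulam question for curves in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{rational set} is a set of points that determines only rational distances. By a theorem of Solymosi and de Zeeuw, an irreducible plane algebraic curve that carries an infinite rational set is a line or a circle. From dimension three on there are other such curves. We extend the theorem to $\R^n$ for every $n$: the curve must be rational, its chord length obeys a formula of the same shape as on a circle, and its degree is at most $n^{2n+o(n)}$. The degree can be as large as $n^{4/3-o(1)}$. We also show that the remaining points of the rational set lie on two spheres of codimension two. All results are unconditional.
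\end{abstract}

\maketitle

\section{Introduction}

Call $S\subset\R^n$ a \emph{rational set} if $|x-y|\in\Q$ for all $x,y\in S$. The subject of this paper is which algebraic curves can share infinitely many points with such a set.

Anning and Erd\H os \cite{AE} showed that an infinite set with integer distances is collinear. This led Ulam \cite{Ul} to ask whether a rational set can be dense in the plane, and Erd\H os \cite{Er} to predict that infinite rational sets have a very special structure. Solymosi and de Zeeuw \cite{SZ} confirmed the prediction for plane algebraic curves. An irreducible plane curve containing infinitely many points of a rational set $S$ is a line or a circle, and then $S$ has at most four points off the line, or three off the circle.

Shaffaf \cite{Sh} and Tao \cite{Ta} derived a negative answer to Ulam's question from the Bombieri--Lang conjecture, and Pasten \cite{Pa} derived it from the $abc$ conjecture. Ascher, Braune and Turchet \cite{ABT} obtained uniform bounds from the former conjecture. A proof of that conjecture has just been announced \cite{OA}, and Desai \cite{De} has used it to show that every rational set in $\R^n$ lies on a hypersurface.

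These results do not say what replaces lines and circles when $n\ge3$. There the planar statement is false: Qiu \cite{Qi} found infinite rational sets on curves that span $\R^n$, with degree linear in $n$. To our knowledge, the only published restriction on such curves in arbitrary dimension is the one supplied by Faltings' theorem, that the genus is at most one.

We characterize these curves in every dimension. We show that genus one never occurs, and that the degree is bounded by an explicit function of $n$. We also extend the theorem of \cite{SZ} on the points off the curve. The only Diophantine input is Faltings' theorem, and nothing depends on \cite{OA}.

\section{Main result}

Throughout, $n\ge2$ and logarithms are natural.

\begin{theorem}\label{main}
An irreducible algebraic curve $C\subset\R^n$ that contains an infinite rational set is a rational curve, and
$$\deg C\le 2\,(40\,n\log n)^{2n-2}.$$
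Moreover, an irreducible curve contains an infinite rational set if and only if it has a parametrization $x(t)$ by real rational functions such that
\begin{equation}\label{chord}
|x(s)-x(t)|^2=\frac{F(s,t)^2}{q(s)\,q(t)},
\end{equation}
where $F\in\Q[s,t]$, $q\in\Q[t]$, and $q(t)$ is a rational square for infinitely many $t\in\Q$.
\end{theorem}

A line has $F=s-t$ and $q=1$, and the unit circle has $F=2(s-t)$ and $q=1+t^2$. For $n=2$ the proof leaves only lines and circles, so it contains the main theorem of \cite{SZ}. Our second theorem locates the rest of the set.

\begin{theorem}\label{minor}
Let $S\subset\R^n$ be a rational set. If an irreducible curve $C$ contains infinitely many points of $S$, then $S\setminus C$ is covered by two sets, each a sphere or an affine subspace of dimension $n-2$. There are at most $(n+1)(n+4)/6$ such curves $C$.
\end{theorem}

In the plane a sphere of dimension $0$ is a pair of points, and we recover the sharp bound of four points off a line.

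The degree bound in Theorem \ref{main} cannot be replaced by a linear one.

\begin{theorem}\label{lower}
For every $\varepsilon>0$ and all sufficiently large $n$, some irreducible curve in $\R^n$ of degree at least $n^{4/3-\varepsilon}$ contains an infinite rational set.
\end{theorem}

We have not determined the true order of the largest degree, and we do not know whether it is polynomial in $n$. That there is any bound depends on the metric being positive definite. For
$$x(t)=(t,t^2,t^k,t^{k+1},t^{k+2},t^{2k},t^{2k+1}),$$
the square $(s-t)^2(s^k+t^k)^2$ is the value at $x(s)-x(t)$ of an indefinite quadratic form on $\R^7$ that does not depend on $k$.

The first two theorems combine as follows.

\begin{corollary}
For every rational set $S\subset\R^n$ there is an algebraic curve $\Gamma$, possibly reducible or empty, of degree at most $(40\,n\log n)^{2n}$, such that $S\setminus\Gamma$ meets every algebraic curve in a finite set.
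\end{corollary}

\begin{proof}
Let $\Gamma$ be the union of the irreducible curves that contain infinitely many points of $S$. There are at most $n^2$ of them by Theorem \ref{minor}, and Theorem \ref{main} bounds the degree of each.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{General approach}\label{setup}
As in \cite{SZ}, we apply the following theorem \cite{Fa} to covers of $C$ obtained by adjoining distances.

\begin{theorem*}[Faltings]
A smooth, projective, geometrically irreducible curve over $\Q$ with infinitely many rational points has genus at most one.
\end{theorem*}

This will show that the squared distance has a square root $F$ on $C\times C$. The rest of the argument is geometric. The sign of $F$ on pairs of conjugate points rules out genus one. An interpolation argument then places the curve in a family of perfect squares of bounded degree. Finally, positivity of the metric shows that quadrics suffice to cut this family down to the curve.

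An \emph{irreducible curve} $C\subset\R^n$ is the set of real points, assumed infinite, of an irreducible complex curve in $\C^n$. Its degree and genus are those of the complex curve. For complex $x$ we still write $|x|^2=\sum x_i^2$.

We use the classical model of M\"obius geometry. On $\R\times\R^n\times\R$ put
$$\ip{(a,x,b)}{(a',x',b')}=ab'+a'b-2\,x\cdot x',$$
and extend this bilinearly to complex vectors. The lift $\hat x=(1,x,|x|^2)$ satisfies $\ip{\hat x}{\hat y}=|x-y|^2$. The form has signature $(1,n+1)$, so
\begin{equation}\label{iso}
\text{every real totally isotropic subspace has dimension at most }1.
\end{equation}

Let $X$ be the smooth projective model of $C$, with complex conjugation $s\mapsto\bar s$ and coordinate map $x(s)$. The lift of $x(s)$ extends to a morphism $\gamma\colon X\to\PP^{n+1}$, birational onto its image $T$. Since $C$ is a linear projection of $T$, we have $\deg C\le\deg T$. We regard $\gamma$ as a vector of real sections of $M=\gamma^*\mathcal O(1)$ without a common zero, and call its first entry $\gamma_0$. Put
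$$G(s,t)=\ip{\gamma(s)}{\gamma(t)}=\gamma_0(s)\,\gamma_0(t)\,|x(s)-x(t)|^2 .$$
This is a section of $M\boxtimes M$ on $X\times X$.

Let $U\subset\C^{n+2}$ be the span of $T$. It is defined over $\R$, and it contains the vector $\hat x+\hat y$ of positive norm for distinct $x,y\in C$. The real orthogonal complement of such a vector is negative definite, so the form is nondegenerate on $U$. We record two properties of $G$.

\begin{itemize}
\item[(a)] For no $s\in X$ does $G(s,\cdot)$ vanish identically. By symmetry, each $t\in X$ is a zero of $G(s,\cdot)$ for only finitely many $s$.
\item[(b)] For all but finitely many real $s$, the only real zero of $G(s,\cdot)$ is $s$, and it has order exactly two.
\end{itemize}

Here (a) follows from nondegeneracy. For (b), take $s$ such that $x(s)$ is a finite nonsingular point of the curve. By \eqref{iso}, a real zero $t$ has $\gamma(t)$ proportional to $\gamma(s)$, so $t=s$. The order is two because $x'(s)$ is real and nonzero.

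From now on $S$ is a rational set and $S\cap C$ is infinite.

\subsection{Two lemmata}
The first lemma is standard. See \cite{Ke} for the plane and \cite[Lemma 3.1]{De} for $\R^n$.

\begin{lemma}\label{coords}
The affine span of $S$ has affine coordinates in which all points of $S$ are rational and the squared distance is a quadratic form with rational coefficients.
\end{lemma}

\begin{proof}
Assume $0\in S$ and choose a basis of the span from $S$. For $x,y\in S$ the number $2x\cdot y=|x|^2+|y|^2-|x-y|^2$ is rational. So the Gram matrix of the basis is rational, and the coordinates of any point of $S$ solve a nonsingular rational linear system.
\end{proof}

We assume $0\in S$ from here on. In the coordinates of the lemma, the curve is the Zariski closure of a set of rational points. Hence $X$ is defined over $\Q$, and all but finitely many points of $S\cap C$ come from $X(\Q)$. In particular $X$ has genus at most one. For $y\in S$, the function
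$$f_y(t)=|x(t)-y|^2=\ip{\gamma(t)}{\hat y}/\gamma_0(t)$$
lies in $\Q(X)$. We call $p\in X$ a \emph{branch point} if some $f_y$ with $y\in S$ has odd order at $p$.

\begin{lemma}\label{four}
There are at most four branch points.
\end{lemma}

\begin{proof}
Suppose that there are five, witnessed by $y_1,\dots,y_5\in S$. The cover of $X$ given by $w_i^2=f_{y_i}$ for $1\le i\le5$ has infinitely many rational points. So does one of its geometrically irreducible components, which is therefore defined over $\Q$. Let its smooth model have genus $g$ and degree $N$ over $X$. All ramification indices above the five points are even. The Riemann--Hurwitz formula gives $2g-2\ge-2N+5N/2>0$, contrary to Faltings' theorem.
\end{proof}

\subsection{The square root}
We claim that every component of the divisor of $G$ has even multiplicity. By (a), no component is a fibre of either projection. If some component had odd multiplicity, then $G(s,\cdot)$ would have a zero of odd order for all but finitely many $s$. Let $s$ run through the points with $x(s)\in S$. By (a) we get infinitely many such zeros, and those at which $\gamma_0\ne0$ are branch points. This contradicts Lemma \ref{four}.

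So the divisor of $G$ is $2Z$, where $Z$ is real and symmetric. The restriction of $\mathcal O(Z)$ to $\{s\}\times X$ is a square root of $M$. There are finitely many square roots and $X$ is connected, so this restriction is a fixed line bundle $L$. Taking $s$ real shows that $L$ and the isomorphism $L^2\cong M$ can be defined over $\R$. By symmetry and the seesaw principle, $\mathcal O(Z)\cong L\boxtimes L$.

Let $F$ be a real section of $L\boxtimes L$ with divisor $Z$. Then $G/F^2$ is a constant. It is positive, as one sees by taking $s$ and $t$ real and close together. After scaling we have
$$G(s,t)=F(s,t)^2 .$$
Thus $F(t,s)=\pm F(s,t)$. By (b), $F$ vanishes to order one along the diagonal, so
$$F(t,s)=-F(s,t).$$

\subsection{Curves of genus 1}
We show that the genus of $X$ is even.

The real locus $X(\R)$ is a nonempty disjoint union of circles. On each circle, the parity of the number of zeros of a nonzero real section of $L$, counted with multiplicity, does not depend on the section. By (b), for a general real $s$ the section $F(s,\cdot)$ has one simple zero on the circle through $s$, and no zero on any other circle. If there were two circles, the parity on each would be both odd and even. Hence $X(\R)$ is a single circle.

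For $s\in X$ choose a nonzero vector $v$ in the fibre $L_s$, with conjugate $\bar v\in L_{\bar s}$, and write
$$F(s,\bar s)=h(s)\,v\otimes\bar v .$$
The number $h(s)$ is well defined up to a positive factor. Conjugation gives $F(\bar s,s)=\overline{h(s)}\,\bar v\otimes v$, while antisymmetry gives $F(\bar s,s)=-h(s)\,\bar v\otimes v$. So $h(s)/i$ is real, and it changes sign when $s$ is replaced by $\bar s$.

If $s$ is not real and $x(s)$ is a finite nonsingular point, then $x(s)\ne x(\bar s)$. In that case
$$|x(s)-x(\bar s)|^2=-4\,|\operatorname{Im}x(s)|^2\ne0,$$
and so $h(s)\ne0$. The sign of $h/i$ is therefore a locally constant, nonconstant function on the complement of a finite set in $X\setminus X(\R)$.

It follows that the circle $X(\R)$ cuts the surface $X$ into two pieces, which conjugation exchanges. If each piece has genus $g_0$, then $X$ has genus $2g_0$. (This last step is Klein's parity condition for dividing curves.) Since the genus is at most one, it is zero.

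\subsection{Curves of genus 0}\label{genuszero}
Since $X$ has rational points, $X\cong\PP^1$ over $\Q$. Write $L=\mathcal O(e)$. Then $\gamma$ is a vector of binary forms of degree $2e=\deg T$, and $F$ has bidegree $(e,e)$. By (b), a general real form $F(s,\cdot)$ has exactly one real zero, which is simple. Hence
\begin{equation}\label{odd}
e\text{ is odd.}
\end{equation}

By Lemma \ref{coords} we can scale $\gamma$ so that $q=\gamma_0$ and $G$ have rational coefficients. Then $G=cF_0^2$ with $c\in\Q$ and $F_0\in\Q[s,t]$. If rational parameters $s,t$ give distinct points of $S$, then $c\,q(s)q(t)$ is a nonzero square. Multiplying these numbers over the three pairs in a triple shows that $c$ is a square. So $F\in\Q[s,t]$, and all these values $q(t)$ lie in one square class. After multiplying $\gamma$ and $F$ by one of them, they are all squares. This is the parametrization \eqref{chord}.

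Conversely, given \eqref{chord}, the points $x(t)$ with $t\in\Q$ and $q(t)$ a nonzero square form an infinite rational set. It remains to bound the degree.

Suppose first that $n=2$. Let $s$ be real and general, and let $t$ be any complex zero of $F(s,\cdot)$. Both $G$ and $\partial G/\partial s$ vanish at $(s,t)$, so $\gamma(t)$ is orthogonal to $\gamma(s)$ and $\gamma'(s)$. The orthogonal complement of these two vectors in $\C^4$ is a real plane whose radical contains $\gamma(s)$. By \eqref{iso}, its only isotropic vectors are the multiples of $\gamma(s)$. So $t=s$, and $e=1$. Then $T$ lies in a plane, and $C$ is a line or a circle.

From now on $n\ge3$.

\subsection{Families of squares}
Let $\cP_d$ be the projective space of complex binary forms of degree $d$. The injective linear map $y\mapsto\ip{\gamma(\cdot)}{y}$ identifies $\PP(U)$ with a subspace of $\cP_{2e}$. It identifies $T$ with the curve of squares $F(\cdot,t)^2$.

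We will enlarge $T$ to a variety of bounded degree that still consists of squares. The idea of passing to a larger family, splitting off the squarefree part and comparing it with its derivative comes from the work of Schinzel and Zannier \cite{Sc,ScZ} on powers of polynomials with few terms.

\begin{lemma}\label{interp}
Let $W\subset\cP_b$ be an irreducible variety of dimension $j$ whose general member is squarefree, and let $K\subset W$ be an irreducible curve consisting of squares. Let $u$ be a positive integer and $D=8u^2$. If
$$2^u>D^j\deg W+j,$$
then some homogeneous polynomial of degree at most $D$ vanishes on $K$ but not on $W$.
\end{lemma}

\begin{proof}
Note that $j\ge2$. Let $R_m$ be the space of restrictions to $W$ of homogeneous polynomials of degree $m$, and let $H(m)=\dim R_m$. Suppose that the conclusion fails, so that restriction to $K$ is injective on $R_m$ for $m\le D$. We will show that $H$ grows too fast.

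Let $W^\nu$ be the normalization of $W$. Normalization and squaring are finite maps. So there are a smooth irreducible projective curve $\Theta$ and morphisms $\Theta\to W^\nu$ and $g\colon\Theta\to\cP_{b/2}$ such that the induced map $\Theta\to W$ is $g^2$ and has image $K$. Put $N=g^*\mathcal O(1)$ and $\delta=\deg N>0$. Elements of $R_m$ pull back to sections of $N^{2m}$.

For $s\in\C$ consider the linear forms $\ell_s(B)=B(s)$ and $\ell'_s(B)=B'(s)$, where the binary form $B$ is written as a polynomial in one variable. All but finitely many $s$ have the following two properties.
\begin{itemize}
\item[(i)] The section $g(s)$ of $N$ is not identically zero.
\item[(ii)] The set $\{\ell_s=\ell_s'=0\}$ has codimension at least two in $W$.
\end{itemize}
Indeed, a nonzero form has finitely many roots, which gives (i). The set in (ii) lies in the proper closed subset of $W$ formed by the non-squarefree members. Each component of that subset lies in $\{\ell_s=0\}$ for only finitely many $s$, which gives (ii).

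For such $s$ let $E_s$ be the divisor of $g(s)$ on $\Theta$. It has degree $\delta$. On $\Theta$ we have $\ell_s=g(s)^2$ and $\ell'_s=2g(s)g'(s)$. So both $\ell_s$ and $\ell'_s$ vanish on $E_s$, multiplicities included.

Fix $m$ with $0\le m\le D$. Each point of $\Theta$ lies in only finitely many $E_s$, so we can choose $2m+1$ of these divisors with disjoint supports. A nonzero section of $N^{2m}$ has $2m\delta$ zeros and cannot vanish on all of them. Hence, for one of the chosen $s$, restriction from $R_m$ to $E_s$ has rank
$$\rho\ge H(m)/(2m+1).$$
Take $P_1,\dots,P_\rho\in R_m$ whose restrictions to $E_s$ are independent, and a linear form $\lambda$ with no zero on $E_s$. Write $\ell=\ell_s$, $\ell'=\ell'_s$ and $w=8u$. We claim that the products
$$\ell^a\,\ell'^c\,\lambda^{w-a-c}P_i\qquad(a,c\ge0,\ \ a+c\le w,\ \ 1\le i\le\rho)$$
are linearly independent on $W$.

Suppose that $\sum\ell^a\ell'^c\lambda^{w-a-c}Q_{ac}=0$, where the $Q_{ac}$ are combinations of the $P_i$, not all zero. Among the pairs with $Q_{ac}\ne0$, take $a$ minimal and then $c$ minimal. By (ii), neither $\ell$ nor $\ell'$ vanishes identically on $W$. Dividing by $\ell^a$ gives a relation
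$$\ell'^c\,\bigl(\lambda^{w-a-c}Q_{ac}+\ell'Q'\bigr)=\ell\,Q''$$
with homogeneous polynomials $Q'$ and $Q''$. By (ii), the divisors of $\ell$ and $\ell'$ on the normal variety $W^\nu$ have no common component. So on $W^\nu$ the bracket is $\ell$ times a regular section. Pulling back to $\Theta$, we find that $Q_{ac}$ vanishes on $E_s$. This contradicts the choice of the $P_i$ and proves the claim.

Since $\binom{8u+2}{2}\ge 2(2D+1)$, the claim gives
$$H(m+8u)\ge\binom{8u+2}{2}\frac{H(m)}{2m+1}\ge2H(m).$$
Applying this $u$ times yields $H(D)\ge2^u$.

On the other hand, the image of $W$ under the $D$th Veronese map has degree $D^j\deg W$ and spans a projective space of dimension $H(D)-1$. The degree of an irreducible variety exceeds its codimension in its span \cite[Corollary 18.12]{Ha}. So $H(D)\le D^j\deg W+j<2^u$, a contradiction.
\end{proof}

We now fix $u=\lfloor14\,n\log n\rfloor$ and $D=8u^2$. Then
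\begin{equation}\label{uD}
D\le(40\,n\log n)^2\qquad\text{and}\qquad 2^u>3D^n\ge 2D^n+n .
\end{equation}
After taking logarithms, the strict inequality follows from
$$7.7\log n-2\log\log n>7.38+1.8/n .$$
This holds at $n=3$, and for $n\ge3$ the left side increases while the right side decreases.

\begin{lemma}\label{squares}
The curve $T$ lies in an irreducible variety $Y\subset\cP_{2e}$ that consists of squares and has degree at most $2D^{n-1}$.
\end{lemma}

\begin{proof}
Consider the irreducible varieties $Y\supset T$ in $\cP_{2e}$ with
$$k=\dim Y\le n\qquad\text{and}\qquad\deg Y\le2D^{n-k}.$$
The quadric of isotropic vectors in $\PP(U)$ is one of them. Take one of least dimension, and suppose that it does not consist of squares. Then $k\ge2$.

The squares form a closed set. So a general member of $Y$ is, in a unique way, a product $A^2B$ with $B$ squarefree of a fixed degree $b>0$ and $A$ of degree $a=e-b/2$. The map
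$$\mu\colon\cP_a\times\cP_b\to\cP_{2e},\qquad (A,B)\mapsto A^2B,$$
is finite. Hence there is an irreducible variety $\widetilde Y\subset\cP_a\times\cP_b$, on which $B$ is generically squarefree, that $\mu$ maps finitely and birationally onto $Y$. Choose an irreducible curve $\widetilde T\subset\widetilde Y$ that maps onto $T$. Let $W$ and $K$ be the projections of $\widetilde Y$ and $\widetilde T$ to $\cP_b$. If $A^2B$ is a square then so is $B$, so $K$ consists of squares.

Let $\alpha$ and $\beta$ be the two hyperplane classes on $\widetilde Y$. They are nef, and the hyperplane class of $Y$ pulls back to the ample class $\eta=2\alpha+\beta$. With $j=\dim W$ we obtain
$$\deg W\le\beta^j\eta^{k-j}\le\eta^k=\deg Y .$$
By \eqref{uD} it follows that $D^j\deg W+j\le2D^n+n<2^u$.

So some homogeneous polynomial of degree at most $D$ vanishes on $K$ but not on $W$. If $K$ is a curve this is Lemma \ref{interp}. If $K$ is a point, then $K\ne W$ and a linear form will do. This polynomial cuts out a divisor on $\widetilde Y$ that contains $\widetilde T$ and has $\eta$-degree at most $D\beta\eta^{k-1}\le D\deg Y$. Take a component containing $\widetilde T$. Its image under $\mu$ contains $T$, has dimension $k-1$, and has degree at most $2D^{n-k+1}$. This contradicts the choice of $Y$.
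\end{proof}

\subsection{The degree}
Put $\psi(t)=F(\cdot,t)$, and let $\Psi\subset\cP_e$ be the curve traced by $\psi$.

\begin{lemma}\label{quadrics}
The curve $\Psi$ is an irreducible component of the intersection of all quadrics that contain it.
\end{lemma}

\begin{proof}
Let $V$ be the span of the forms $\psi(t)$. The intersection lies in $\PP(V)$, so we may work there. Since $F$ is antisymmetric, the rule $\omega(\psi(s),\psi(t))=F(s,t)$ defines an alternating bilinear form on $V$. It induces on $\operatorname{Sym}^2V$ the form
$$\omega_2(v_1\cdot v_2,\,w_1\cdot w_2)=\tfrac12\bigl(\omega(v_1,w_1)\omega(v_2,w_2)+\omega(v_1,w_2)\omega(v_2,w_1)\bigr).$$

Let $J\subset\operatorname{Sym}^2V$ be the span of the elements $\psi(t)\cdot\psi(t)$. It is the annihilator of the space of quadrics containing $\Psi$. Multiplication of binary forms sends $\psi(t)\cdot\psi(t)$ to $F(\cdot,t)^2$, which we have identified with $\gamma(t)$. So multiplication gives a linear map $\pi\colon J\to U$. We have
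$$\ip{\pi\xi}{\pi\xi'}=\omega_2(\xi,\xi')\qquad(\xi,\xi'\in J),$$
because on the spanning elements this is the identity $G=F^2$. All these objects are defined over $\R$.

Let $v=\psi(t)$ with $t$ real. The Zariski tangent space at $v$ to the cone defined by the quadrics is
$$V_v=\{w\in V: v\cdot w\in J\}.$$
The map $w\mapsto\pi(v\cdot w)$ is injective on $V_v$, since a product of nonzero binary forms is nonzero. For $w,w'\in V_v$ we have
$$\ip{\pi(v\cdot w)}{\pi(v\cdot w')}=-\tfrac12\,\omega(v,w)\,\omega(v,w').$$
So the real vectors $w\in V_v$ with $\omega(v,w)=0$ map injectively to a real totally isotropic subspace. By \eqref{iso}, $\dim V_v\le2$. The intersection of the quadrics therefore has dimension one at $v$.
\end{proof}

The squaring map $\sigma\colon\cP_e\to\cP_{2e}$ is injective and pulls $\mathcal O(1)$ back to $\mathcal O(2)$. So it multiplies the degree of a $k$-dimensional variety by $2^k$. Take $Y$ from Lemma \ref{squares}, of dimension $k$. Then $Y_1=\sigma^{-1}(Y)$ is irreducible and contains $\Psi$, and
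$$\deg Y=2^k\deg Y_1,\qquad \deg T=2\deg\Psi .$$

By Lemma \ref{quadrics}, any irreducible variety that strictly contains $\Psi$ is cut properly by some quadric through $\Psi$. Starting from $Y_1$, we cut $k-1$ times, each time keeping a component that contains $\Psi$. B\'ezout's theorem gives $\deg\Psi\le2^{k-1}\deg Y_1$. Therefore
$$\deg C\le\deg T\le\deg Y\le2D^{n-1}\le2\,(40\,n\log n)^{2n-2}.$$
This completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{minor}}

We keep the notation of Sections \ref{setup} and \ref{genuszero}. Fix a point $y_0=x(s_0)$ of $S\cap C$. Then $f_{y_0}$ is a constant multiple of $F(\cdot,s_0)^2/\gamma_0$.

Let $y\in S\setminus C$. By \eqref{iso}, the real binary form $\ip{\gamma(\cdot)}{\hat y}$ has no real zero. If all its zeros had even order, its degree would be divisible by four, since the zeros come in conjugate pairs. But its degree is $2e$, and $e$ is odd by \eqref{odd}. So it has a nonreal zero $p$ of odd order. One of $f_y$ and $f_{y_0}$ has odd order at $p$, so $p$ and $\bar p$ are branch points.

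By Lemma \ref{four}, at most two pairs $\{p,\bar p\}$ arise in this way. Hence $S\setminus C$ is covered by at most two sets of the form
$$\Sigma_p=\{z\in\R^n:\ip{\gamma(p)}{\hat z}=0\}.$$

We now identify these sets. The vector $\gamma(p)$ is not a multiple of a real vector. Otherwise \eqref{iso} would make it proportional to $\hat y$, and $y$ would lie on $C$. So its real and imaginary parts are independent. They are orthogonal and of equal norm, because $\gamma(p)$ is isotropic. In signature $(1,n+1)$ this norm must be negative. Thus $\Sigma_p$ is the intersection of two hyperspheres or hyperplanes that meet at a right angle. It is a sphere or an affine subspace of dimension $n-2$, as claimed.

(When $C$ is a circle in the plane, the same argument applies to the vector $(0,0,1)$, which represents the point at infinity. That point then takes one of the four available places, which leaves the three points of \cite{SZ}.)

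Now let $C_1,\dots,C_m$ be distinct irreducible curves, each containing infinitely many points of $S$. We may assume $m\ge2$. Fix $i$, let $\gamma$ be the lift of $C_i$, and choose $p,p'$ as above, possibly equal, with $S\setminus C_i\subset\Sigma_p\cup\Sigma_{p'}$. Let $\Pi$ be the space of linear forms spanned by $\ip{\gamma(p)}{\cdot}$ and $\ip{\gamma(\bar p)}{\cdot}$, and define $\Pi'$ in the same way from $p'$.

The products in $\Pi\,\Pi'$ vanish on the lift of $S\setminus C_i$, hence on the lift of every $C_j$ with $j\ne i$. Since $U$ is nondegenerate, $\Pi$ and $\Pi'$ restrict on the lift of $C_i$ to two-dimensional spaces of binary forms. The products of two such spaces have at least three different orders of vanishing at any given point, so they span a space of dimension at least three.

Letting $i$ vary, we get $3m$ quadratic forms on $\C^{n+2}$ that are linearly independent on the union of the lifted curves. The form $\ip{z}{z}$ vanishes on this union. Hence
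$$3m\le\binom{n+3}{2}-1=\frac{(n+1)(n+4)}2 .$$
This completes the proof. \qed

\section{Proof of Theorem \ref{lower}}

Call a finite set $A$ of nonnegative integers \emph{admissible} if $0\in A$ and
$$a-a'-1\in A+A\qquad\text{for all }a>a'\text{ in }A .$$
When $A$ is an interval, the next lemma is a construction of Qiu \cite{Qi}. What we add is that admissible sets can be much sparser than intervals.

\begin{lemma}\label{trig}
If $A$ is admissible, then some irreducible curve of degree $4\max A+2$ in $\R^{2|A+A|}$ contains an infinite rational set.
\end{lemma}

\begin{proof}
For a rational number $\tau>0$ put $\Phi(\theta)=\sum_{a\in A}\tau^a\sin((2a+1)\theta)$. The identity
$$\sin((2a+1)\theta)\sin((2a'+1)\theta)=\sin^2((a+a'+1)\theta)-\sin^2((a-a')\theta)$$
and admissibility give
$$\Phi(\theta)^2=\sum_{k\in A+A}c_k\sin^2((k+1)\theta),\qquad
c_k=\sum_{a+a'=k}\tau^k-2\sum_{a-a'-1=k}\tau^{a+a'} .$$
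In the last sum $a+a'>k$, so all $c_k$ are positive when $\tau$ is small. Define
$$x(\theta)=\Bigl(\tfrac12\sqrt{c_k}\,\exp(2i(k+1)\theta)\Bigr)_{k\in A+A}\in\C^{|A+A|}=\R^{2|A+A|}.$$
The distance from $x(\theta)$ to $x(\theta')$ is $|\Phi(\theta-\theta')|$. It is rational whenever $\theta$ and $\theta'$ have rational sine and cosine.

With $z=\exp(2i\theta)$, the real coordinates of the curve are linearly equivalent over $\C$ to the monomials $z^{\pm(k+1)}$, and these include $z$ itself. So the degree is $2(2\max A+1)$.
\end{proof}

Fix an integer $r\ge3$ and put $R=r^8$. An integer in $[0,R)$ has eight digits in base $r$. Call a digit \emph{inner} if it is neither $0$ nor $r-1$. Say that the integer has \emph{type} $(i,j)$ if at most $i$ of its four lower digits and at most $j$ of its four upper digits are inner. Let
\begin{align*}
\cK&=\{\text{integers of type }(4,0)\text{ or }(0,4)\},\\
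\cL&=\{\text{integers of type }(2,1)\text{ or }(1,2)\}.
\end{align*}
Both sets contain $0$ and are invariant under $y\mapsto y^*=R-1-y$. We need three facts:
$$[0,R)\cap\mathbb Z\subset\cK+\cK,\qquad \cL+\cK\subset\cL+\cL,\qquad |\cL+\cL|\le c\,r^6,$$
where $c$ is an absolute constant.

For the first, separate the lower four digits from the upper four.

For the second, note that a sum of two digits can always be rewritten as an arbitrary digit plus a digit from $\{0,r-1\}$. The arbitrary digit can be given to either summand. Suppose, by symmetry, that the summand from $\cK$ has type $(4,0)$. In the four lower positions, give two arbitrary digits to each summand. At most two upper positions contain an inner digit, and we give at most one of these to each summand. Both summands then have type $(2,1)$.

For the third, two elements of $\cL$ have at most six inner digits between them. So in at least two positions the digit sum is one of $0$, $r-1$ and $2r-2$.

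For $m\ge1$ define
$$A=\Bigl\{\sum_{i\le j}a_iR^i\ :\ 0\le j<m,\ \ a_j\in\cK,\ \ a_i\in\cL\text{ for }i<j\Bigr\}.$$
We check that $A$ is admissible. Let $a>a'$ be in $A$, and let $j$ be the highest position in which their base $R$ digits differ. Then
$$a-a'-1=(a_j-a_j'-1)R^j+\sum_{i<j}\bigl(a_i+(a_i')^*\bigr)R^i .$$
The leading coefficient lies in $\cK+\cK$. Since $a_j>0$, we have $a_i\in\cL$ for $i<j$. Also $(a'_i)^*\in\cK\cup\cL$, so every other coefficient lies in $\cL+\cL$. Hence $a-a'-1\in A+A$.

In a sum of two elements of $A$, all but at most two of the base $R$ digit sums lie in $\cL+\cL$. Therefore
$$2|A+A|\le n_m:=2m^2(2R)^2(c\,r^6)^m,\qquad\text{while}\qquad\max A=r^{8m}-1 .$$
By Lemma \ref{trig}, for every $n\ge n_m$ the space $\R^n$ contains an irreducible curve of degree at least $r^{8m}$ with an infinite rational subset. Given a large $n$, take $m$ maximal with $n_m\le n$. As $n\to\infty$,
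$$\frac{\log r^{8m}}{\log n}\longrightarrow\frac{8\log r}{6\log r+\log c}.$$
The limit exceeds $4/3-\varepsilon$ when $r$ is large. \qed

\end{document}
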